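# Ornstein–Zernike theory for subcritical random-cluster models of infinite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campanino, Ioffe and Velenik proved Ornstein–Zernike (OZ) asymptotics for subcritical random-cluster models of finite range. We extend their theorem to exponentially decaying couplings of infinite range, for every $q\ge1$. In regular directions we obtain an expansion to all orders, with rate and coefficients jointly analytic in $\beta$, $q$ and the direction. In the remaining directions, under a moment condition, we give a necessary and sufficient criterion for OZ decay. This proves OZ decay at the saturation point along the axes. It also disproves two conjectures about the non-saturated regime.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$. Let $J:\mathbb Z^d\to[0,\infty)$ be even, with $J_0=0$ and $J_y\le Ce^{-c|y|}$, and assume that its support generates $\mathbb Z^d$. An *edge* is a pair $e=\{y,z\}$ with $J_{y-z}>0$. Even functions of $y-z$ are regarded as functions of $e$, as in $J_e$ and $|e|$.

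Put $w_e=e^{\beta J_e}-1$ and $w(\omega)=\prod_{e\in\omega}w_e$. For $q\ge1$ and finite $\Lambda\subset\mathbb Z^d$, the free random-cluster measure is
$$\phi_\Lambda(\omega)=w(\omega)\,q^{k(\omega)}/Z(\Lambda),$$
where $k(\omega)$ counts clusters. For infinite $\Lambda$ take the increasing limit, and write $\phi=\phi_{\mathbb Z^d}$. Throughout, $0<\beta<\beta_c(q)$, the percolation threshold.

We study $G(x)=\phi(0\leftrightarrow x)$. For integer $q\geq 2$ this is a multiple of the Potts two-point function. The inverse correlation length $\xi(x)=-\lim n^{-1}\log G(\lfloor nx\rfloor)$ is a norm, and $G\le e^{-\xi}$ by FKG. Write $\hat f(z)=\sum_xf(x)e^{z\cdot x}$ and
$$\mathbf K=\{t:\ t\cdot x\le\xi(x)\ \forall x\}=\{t:\ G(x)e^{t\cdot x}\le1\ \forall x\},\qquad \mathbf D=\{t:\ \hat J(t)<\infty\}.$$
Both sets are convex neighbourhoods of $0$ in $\mathbb R^d$, and
$$\operatorname{int}\mathbf K\subset\{\hat G<\infty\}\subset\mathbf K.\tag{1}$$
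A vector $t\in\mathbf K$ is *dual* to $s\neq0$ if $t\cdot s=\xi(s)$. *OZ decay* in a direction means that $G(x)\sim\Psi|x|^{-(d-1)/2}e^{-\xi(x)}$ along it, with $0<\Psi<\infty$.

When $J=\psi e^{-\rho}$, with $\rho$ a norm and $\log\psi(y)=o(|y|)$, one has $\xi\le\rho$. The *saturation point* is $\beta_{\rm sat}(s)=\sup\{\beta<\beta_c:\xi_\beta(s)=\rho(s)\}$.

### 1.2 Previous results

**Finite range.** Campanino, Ioffe and Velenik [CIV, Theorems A and B] proved OZ decay, and analyticity and positive curvature of $\partial\mathbf K$. Duminil-Copin, Raoufi and Tassion [DRT] verified their hypothesis for all $\beta<\beta_c$. For the nearest-neighbour model at fixed $q$, D'Alimonte and Gassmann [DG1] proved that $\xi$ is jointly analytic in $\beta$ and the direction.

**Infinite range.** Aoun, Ioffe, Ott and Velenik [AIOV, AOV2] showed that OZ decay can fail below $\beta_{\rm sat}$. For the Ising model ($q=2$), Aoun, Ott and Velenik [AOV1] proved leading-order OZ decay under a no-saturation assumption called NSA. Their proof uses a self-repulsive path representation, which is not available for general $q$. At $\beta_{\rm sat}$, Aoun and Khettabi [AK1] obtained OZ decay up to constants for $q=2$ and $d=1$. They conjectured it in all dimensions for rapidly decaying $\psi$.

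Two further conjectures are recalled in [DG1]:

- **(C1)** NSA, and hence OZ decay, holds for all $\beta\in(\beta_{\rm sat}(s),\beta_c)$ [AOV1].
- **(C2)** $\beta\mapsto\xi_\beta(s)$ is analytic on $(\beta_{\rm sat}(s),\beta_c)$ [AIOV, Open Problem 1.16].

Recent work on near-critical uniformity [DM, LS] and on supercritical Bernoulli percolation [AK2, FH] concerns questions not addressed here.

### 1.3 New results

Call $(\beta,q,s)$, with $|s|=1$, *regular* if some vector dual to $s$ lies in $\operatorname{int}\mathbf D$. Let $\mathcal R$ be the set of regular triples.

**Theorem 1.** *The set $\mathcal R$ is open in $(0,\infty)\times[1,\infty)\times\mathbb S^{d-1}$, and $\xi_{\beta,q}(s)$ is jointly real-analytic on it. For a regular triple the dual vector is unique, and near it $\partial\mathbf K$ is analytic with positive Gaussian curvature. There are real-analytic functions $\Psi_0>0,\Psi_1,\Psi_2,\dots$ on $\mathcal R$ such that, for every $N$,*
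$$G(x)=\frac{e^{-\xi(x)}}{|x|^{(d-1)/2}}\Big(\sum_{j<N}\frac{\Psi_j(\beta,q,x/|x|)}{|x|^{j}}+O(|x|^{-N})\Big),$$
*uniformly for $(\beta,q,x/|x|)$ in compact subsets of $\mathcal R$.*

We will see that $\mathbf K\subset\mathbf D$. So every subcritical triple is regular when $\mathbf D$ is open. This includes finite range, superexponential decay, and $J=e^{-\rho}$. Thus Theorem 1 contains Theorems A and B of [CIV] and the analyticity theorem of [DG1].

The next result does not assume regularity. Put $p=\max\{2,\lceil d/2\rceil\}$.

**Theorem 2.** *Let $t$ be dual to the unit vector $s$, and assume $\sum_y|y|^pJ_ye^{t\cdot y}<\infty$.*

*(a) If $\hat G(t)=\infty$, then $s_t=\lim_{\lambda\uparrow1}\nabla\hat G(\lambda t)/|\nabla\hat G(\lambda t)|$ exists, and $t$ is the unique vector dual to $s_t$.*

*(b) There is $\Psi\in[0,\infty)$ such that $|x_n|^{(d-1)/2}e^{\xi(x_n)}G(x_n)\to\Psi$ whenever $x_n=ns+O(1)$. Moreover, $\Psi>0$ if and only if $\hat G(t)=\infty$ and $s=s_t$.*

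**Theorem 3.** *Let $q\ge1$.*

*(a) Let $J=\psi e^{-\rho}$ as above, with $\psi$ and $\rho$ invariant under coordinate reflections and $\sum|y|^p\psi(y)<\infty$. If $\beta_{\rm sat}(\mathbf e_1)<\beta_c$, then OZ decay holds in direction $\mathbf e_1$ for all $\beta\in[\beta_{\rm sat}(\mathbf e_1),\beta_c)$, including the saturation point. The function $\xi_\beta(\mathbf e_1)$ is analytic on the open interval.*

*(b) Let $J_y=|y|_1^{-\alpha}e^{-M(|y|_1-1)}$, with $\alpha>2d$ and $M$ large. There are a direction $s$ and $\beta\in(\beta_{\rm sat}(s),\beta_c)$ at which OZ decay fails. There is also a direction $s$ for which $\xi_\beta(s)$ is not analytic on $(\beta_{\rm sat}(s),\beta_c)$. Thus (C1) and (C2) are false, even for the Ising model.*

Part (a) covers the standard examples $\psi=\rho^{-\alpha}$ with $\alpha>2d$, and $\psi=e^{-\rho^\eta}$ with $0<\eta<1$. For $q=2$ the condition $\beta_{\rm sat}<\beta_c$ always holds; see [AK1].

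### 1.4 Method

The main step is a mass gap, measured in the *number of edges* of the cluster, that holds at every nonzero $t\in\mathbf K$, saturated or not. We prove it by deleting a small fraction of the edges and summing over the resulting pieces. This replaces the skeletons and cone points of [CIV].

Several ingredients adapt known ideas. Break points and the cost of backtracking come from [CCC, CI]. The surgery count is of the kind used in Kesten's pattern theorem. The positive factorisation in Section 4 is due to Ott and Velenik [OV]; see also [AOV1]. The induction in Section 6 is in the spirit of Dobrushin and Shlosman; see [DG2] for nearest-neighbour analyticity bounds.

Beyond textbook facts [G], the only input on the model is the following.

**Hutchcroft's theorem [H].** *For summable translation-invariant couplings, $q\ge1$ and $\beta<\beta_c$, the number of vertices in the cluster of $0$ has an exponential tail under $\phi$.*

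## 2. Preliminaries

An *animal* $\gamma$ is a finite connected subgraph, possibly a single vertex. It has vertex set $V(\gamma)$ and $|\gamma|$ edges, so $|V(\gamma)|\le|\gamma|+1$. Let $\mathcal C_S$ be the union of the clusters meeting $S$, and let $|\mathcal C_S|$ be its number of edges. Constants $c,C$ may depend on all parameters already fixed. We use three standard facts.

- **(P1)** $\phi_\Lambda$ is stochastically increasing in $\Lambda$ and in the weights $w_e$.
- **(P2)** For finite $S$, given $\mathcal C_S$, the rest of the configuration has law $\phi_{\Lambda\setminus V(\mathcal C_S)}$.
- **(P3)** Opening $e$ multiplies the weight of a configuration by $w_e$ if its ends were connected, and by $w_e/q$ otherwise.

Since $\sum_y w_y<\infty$, probabilities of events determined by the edges touching a finite set converge in the infinite-volume limit. For disjoint finite sets $S,T$ put
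$$r(S)=\lim_{\Lambda\uparrow\mathbb Z^d}\frac{Z(\Lambda\setminus S)}{Z(\Lambda)}=q^{-|S|}\phi(\text{all vertices of }S\text{ are isolated}),\qquad r(S|T)=\frac{r(S\cup T)}{r(T)}.$$
Then
$$\phi_{\mathbb Z^d\setminus T}(\gamma\text{ is a cluster})=q\,w(\gamma)\,r(V(\gamma)|T),\qquad q^{-1}e^{-\beta\|J\|_1}\le r(\{y\}|T)\le q^{-1}.\tag{2}$$
The probability under $\phi$ that $\gamma$ is a cluster is therefore
$$W(\gamma):=q\,w(\gamma)\,r(V(\gamma))\le w(\gamma).$$

**Lemma 4.** *For every even summable $a\ge0$, $\ \sum_{\gamma\ni0,\ |V(\gamma)|\le k}\prod_{e\in\gamma}a_e\le e^{k\|a\|_1}$.*

*Proof.* In independent percolation with parameters $a_e/(1+a_e)$, each such $\gamma$ is the cluster of $0$ with probability at least $e^{-k\|a\|_1}\prod_{e\in\gamma}a_e$. ∎

**Lemma 5.** *There are $c_0>0$ and $a_0<\infty$ such that $\phi_\Lambda[e^{c_0|\mathcal C_S|}]\le a_0^{|S|}$ for all $\Lambda$ and finite $S\subset\Lambda$. Also $G(x)\le Ce^{-c|x|}$, locally uniformly in $(\beta,q)$.*

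*Proof.* Choose $c_1>0$ with $a_y=w_ye^{c_1|y|}$ summable. By Lemma 4,
$$\phi\Big(\sum_{e\in\mathcal C_0}|e|\ge n\Big)\le\phi(|V(\mathcal C_0)|>\varepsilon n)+e^{-c_1n+\varepsilon n\|a\|_1}.$$
For small $\varepsilon$ this decays exponentially, by Hutchcroft's theorem. This gives the bound on $G$ and, by (P1), the case $|S|=1$. For general $S$, reveal the clusters one at a time and use (P2).

For uniformity, fix $\beta_0<\beta_1<\beta_c(q_0)$. For $(\beta,q)$ near $(\beta_0,q_0)$, both $w_e$ and $w_e/q$ are at most their values at $(\beta_1,q_0)$, for all $e$. By (P3) and Holley's criterion, $\phi_{\beta,q}$ is dominated by $\phi_{\beta_1,q_0}$. ∎

The last argument also shows that the subcritical parameters form an open subset of $\{q\ge1\}$.

**Lemma 6.** *For disjoint finite $S,T,T'$, locally uniformly in $(\beta,q)$,*
$$1\le\frac{r(S|T\cup T')}{r(S|T)}\le\exp\Big(C\sum_{y\in S,\,z\in T'}e^{-c|y-z|}\Big).$$
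*The first inequality is strict if an edge joins $S$ to $T'$.*

*Proof.* By telescoping it suffices to treat $S=\{y\}$ and $T'=\{z\}$. With $\Lambda=\mathbb Z^d\setminus T$, the ratio is $\phi_{\Lambda\setminus z}(y\text{ isolated})/\phi_\Lambda(y\text{ isolated})$.

By (P1), the numerator is at least the $\phi_\Lambda$-probability that all edges at $y$ other than $\{y,z\}$ are closed. By (P3), this equals $1+w_{y-z}/q$ times the denominator.

Conditioning on $\mathcal C_z$ and using (P2) and (P1) shows that the denominator is at least $1-G(y-z)$ times the numerator. Conclude with Lemma 5 and $G(y-z)\le1-e^{-\beta\|J\|_1}$. ∎

## 3. The mass gap

Fix $t\in\mathbf K\setminus\{0\}$ and call $h(y)=t\cdot y$ the *height* of $y$. Fix $u$ with $J_u>0$ and $h(u)>0$. For an animal or edge $P$, let $I(P)=[\min_Ph,\max_Ph]$, and let the *span* $\operatorname{sp}(P)$ be the length of this interval.

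There is $R_0$ such that any two lattice points are joined by a path staying within distance $R_0$ of the segment between them. Indeed, follow the segment by unit steps and replace each step by a fixed path of edges.

A *marked animal* is a pair $(\gamma,x)$ with $0,x\in V(\gamma)$. Let $\mathcal A_n$ be the set of those with $n$ edges. A marked animal is *initial* if $x$ is a highest vertex, *final* if $0$ is a lowest vertex, and a *bridge* if it is both.

A *break* of $(\gamma,x)$ is an edge $\{v,v+u\}\in\gamma$ with $0\le h(v)$ and $h(v+u)\le h(x)$, such that no other edge $e\in\gamma$ has $I(e)$ meeting the open interval $(h(v),h(v+u))$.

The *concatenation* of an initial $(\gamma,x)$ and a final $(\gamma',x')$ joins $\gamma$ to $x+u+\gamma'$ by the edge $\{x,x+u\}$, and is marked at $x+u+x'$. The definitions give the following.

**(B)** Concatenation is a bijection from sequences (an initial animal, any number of bridges, a final animal) onto marked animals with a chosen nonempty set of breaks. The other breaks are exactly those of the terms of the sequence.

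### 3.1 One piece

Put $f(P)=\exp\max\{\operatorname{sp}(P),c_0|P|\}$.

**Lemma 7.** *We have $\hat J(t)<\infty$. Moreover, $\phi_\Lambda[f(\mathcal C_v);|\mathcal C_v|=k]\le C(k+1)^2$ for all $\Lambda$, $v\in\Lambda$ and $k\geq0$.*

*Proof.* Let $\mathsf b_k(\lambda)$ be the sum of $W(\gamma)e^{\lambda h(x)}$ over bridges with $k$ edges. Concatenation is injective on sequences of such bridges, because a break is determined by the number of edges below it. Lemma 6 gives $r(S\cup T)\ge r(S)r(T)$ for disjoint sets. Hence, for $0<\lambda<1$,
$$\sum_{m\ge1}(w_u/q)^{m-1}\mathsf b_k(\lambda)^m\le\hat G(\lambda t)<\infty.$$
Letting $\lambda\uparrow1$ gives $\mathsf b_k(1)\le q/w_u$. The case $k=1$, with (2), yields $\sum_yw_ye^{|h(y)|}<\infty$.

Every animal containing $0$ arises from a bridge by translating one of its vertices to $0$. So
$$\phi[e^{\operatorname{sp}(\mathcal C_0)};|\mathcal C_0|=k]\le C(k+1).\tag{3}$$

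To pass to general $\Lambda$, let $S_k$ be the largest span of an open animal $P\ni0$ with $|P|\le k$. This is an increasing function of the configuration. By (P1) and Lemma 5, it suffices to prove $\phi[e^{S_k}]\le C(k+1)^2$.

For fixed $M$, the event $|\mathcal C_0|\le Mk$ contributes at most $C_M(k+1)^2$, by (3). On its complement, sum over $P$ and close the edges of $P$. By (P3) and Lemmas 4 and 5, the contribution is at most
$$\sum_{P\ni0,\ |P|\le k}e^{\operatorname{sp}(P)}w(P)\,\phi\big(|\mathcal C_{V(P)}|>(M-1)k\big)\le C^{k+1}e^{-c_0(M-1)k}.$$
This is bounded in $k$ if $M$ is large. ∎

### 3.2 Many pieces

Fix an even function $g\ge1$ such that
$$B:=\sum_yw_y\tilde g(y)<\infty,\qquad\text{where }\tilde g(y)=e^{|h(y)|}g(y).$$
By Lemma 7, $g\equiv1$ is always allowed. Other choices will carry moments. For a set $F$ of edges of $\gamma$, the *pieces* are the components left after deleting $F$, including isolated vertices. There are at most $|F|+1$ pieces.

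**Lemma 8.** *For every $\varepsilon>0$ there are $\theta>0$ and $C$ such that, for all $n$,*
$$\sum_{(\gamma,x)\in\mathcal A_n}\ \sum_{F\subset\gamma,\ |F|\le\theta n}W(\gamma)\prod_{e\in F}\tilde g(e)\prod_{\text{pieces }P}f(P)\le Ce^{\varepsilon n}.$$

*Proof.* Encode $(\gamma,F)$ as follows. Set $v_1=0$. Let $P_i$ be the piece containing $v_i$, and let $F_i$ consist of the edges of $F$ touching $P_i$ but no earlier piece. Let $v_{i+1}$ be the lexicographically first endpoint of an edge of $F_1\cup\dots\cup F_i$ outside $P_1,\dots,P_i$. Since $\gamma$ is connected, this lists all the pieces, say $m$ of them.

Let $\Lambda_i$ be the complement of the vertex sets of $P_1,\dots,P_{i-1}$. By (2) and $q\ge1$,
$$W(\gamma)\le w(F)\prod_{i=1}^m\phi_{\Lambda_i}(\mathcal C_{v_i}=P_i).$$

Take $\lambda\in(0,1)$ and multiply the summand by $e^{-\varepsilon|\gamma|/3}\lambda^{2|F|}$. This factor is at most
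$$\lambda^{m-1}\prod_ie^{-\varepsilon|P_i|/3}\lambda^{|F_i|}.$$
Now sum over all $(\gamma,F)$ of all sizes, in the order $F_m,P_m,\dots,F_1,P_1$. The sum over $F_i$ is at most $e^{\lambda B(|P_i|+1)}$. Since $v_i$ and $\Lambda_i$ are determined by the earlier data, Lemma 7 bounds the sum over $P_i$. The total is at most
$$\sum_{m\ge1}\lambda^{m-1}\Xi^m,\qquad \Xi=C\sum_{k\ge0}(k+1)^2e^{-\varepsilon k/3+\lambda B(k+1)}.$$
As $\lambda\downarrow0$, $\Xi$ stays bounded, so this is finite for small $\lambda$. Choose $\theta$ with $\lambda^{-2\theta}\le e^{\varepsilon/3}$, and note that there are at most $n+1$ choices of $x$. ∎

### 3.3 Linearly many breaks

Define the *mass*
$$\mathsf m_L(\gamma,x)=W(\gamma)e^{h(x)}\Gamma_L(\gamma),\qquad \Gamma_L(\gamma)=\prod_{e\in\gamma,\ |e|>L}g(e).$$
It is nonincreasing in $L$ and at most $\prod_{e\in\gamma}w_e\tilde g(e)$. The mass of a family is the sum of the masses of its members.

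**Proposition 9.** *(a) For every $\varepsilon>0$ there is $L$ such that $\mathsf m_L(\mathcal A_n)\le Ce^{\varepsilon n}$.*

*(b) There are $\eta>0$ and $L$ such that the members of $\mathcal A_n$ with fewer than $\eta n$ breaks have $\mathsf m_L$-mass at most $Ce^{-cn}$.*

*Proof.* **Step 1: cutting.** Given $\varepsilon$, take $\theta$ as in Lemma 8, or smaller. Apply Lemma 4 to
$$a_y=w_y\tilde g(y)\exp(\Theta\,\mathbf 1_{|y|>L}),\qquad \Theta=2(B+2)/\theta,$$
with $L$ so large that $\|a\|_1\le B+1$. It shows that the members of $\mathcal A_n$ with more than $\theta n/2$ edges longer than $L$ have mass at most $C(n+1)e^{-n}$. Discard them.

Partition the height axis into intervals of length $H=2|t|L/\theta$, with a uniformly random offset. An edge of length at most $L$ has its ends in different intervals with probability at most $\theta/2$. So for each remaining $\gamma$ we can fix an offset for which
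$$F=\{e\in\gamma:\ |e|>L,\text{ or the ends of }e\text{ lie in different intervals}\}$$
has $|F|\le\theta n$. Every piece then has span at most $H$ and edges of length at most $L$.

Define the *excess*
$$X=\sum_{e\in F}\operatorname{sp}(e)+\sum_P\max\{\operatorname{sp}(P),c_0|P|\}-h(x).$$
It is nonnegative because $\gamma$ connects $0$ to $x$. Lemma 8 gives $\sum\mathsf m_L(\gamma,x)e^{X}\le Ce^{\varepsilon n}$, the sum being over the remaining animals. This proves (a). It also shows that those with $X>2\varepsilon n$ have mass at most $Ce^{-\varepsilon n}$.

**Step 2: thin levels.** Put $\ell=|t|R_0+h(u)$. Call $b\in\mathbb R$ a *$D$-thin level* of $(\gamma,x)$ if:

- the window $[b-\ell,b+\ell]$ lies in $(0,h(x))$;
- the set $T_b$ of endpoints of edges $e\in\gamma$ with $I(e)$ meeting the window has diameter at most $D$.

Run Step 1 with $\varepsilon=c_0/30$ and $(c_0+8\ell)\theta\le c_0/10$, and put $D=LH/\varepsilon$. We claim that, if $X\le2\varepsilon n$ and $n$ is large, the $D$-thin levels have Lebesgue measure at least $c_0n/2$.

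Let $N(b)$ count the intervals $I(e)$, $e\in F$, and $I(P)$, $P$ a piece, that contain $b$. Let $I_x=[0,h(x)]$, which is empty if $h(x)<0$. Then $N\ge\mathbf 1_{I_x}$, and the definition of $X$ gives
$$\int(N-\mathbf 1_{I_x})\le X,\qquad \sum_P\operatorname{sp}(P)\ge c_0(1-\theta)n-X.$$
Outside $\mathcal S=\{b\in I_x:N(b)=1\}$ we have $N\le2(N-\mathbf 1_{I_x})$. So the disjoint sets $I(P)\cap\mathcal S$ have total measure at least $c_0(1-\theta)n-3X$.

From their union remove the points within $\ell$ of an endpoint of $I_x$ or of an interval counted by $N$. This costs at most $8\ell(\theta n+1)$. Also remove $I(P)$ for each piece with more than $H/\varepsilon$ edges. There are at most $\varepsilon n/H$ such pieces, so this costs at most $\varepsilon n$.

For large $n$, the remaining measure is at least $c_0n/2$. The window of each remaining $b$ lies in $(0,h(x))$ and meets only one counted interval. That interval belongs to a piece of diameter at most $D$. This proves the claim.

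**Step 3: one surgery.** Let $b$ be $D$-thin. Delete all edges $e$ with $I(e)$ meeting the window, and all vertices with height in the window. Each remaining component contains a point of $T_b$.

Let $y$ be the lexicographically first point of $T_b$. On the line $y+\mathbb Zu$, let $y_-$ be the highest point below the window and $y_+$ the lowest point above it. Add the path from $y_-$ to $y_+$ with steps $u$. Join each point of $T_b$ below the window to $y_-$, and each point above it to $y_+$, by fixed paths staying within $R_0$ of the corresponding segments.

These joining paths have heights below $b-h(u)$ or above $b+h(u)$. The result $(\gamma',x)$ is therefore a marked animal, and the edge $\{v,v+u\}$ of the straight path with $h(v)\le b<h(v+u)$ is a break.

All changes occur in a ball around $v$, whose radius $D'$ depends only on $D,t,u,J$. Only finitely many edge types occur in such a ball. By (2), $W(\gamma)\le CW(\gamma')$. If $L'\ge2D'$, then $\Gamma_{L'}$ is unchanged.

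**Step 4: counting.** Put $\Delta=4(|t|D'+\ell)$. Surgeries at $\Delta$-separated levels do not interfere. Let $\mathcal B_n$ be the family of animals in the claim of Step 2 that have fewer than $\eta n$ breaks. For each of them fix a $\Delta$-separated set $\mathcal T(\gamma,x)$ of at least $\delta n$ thin levels, where $\delta=c_0/(4\Delta)$.

Let $k=\lceil\eta n\rceil$, and perform the surgery at each level of a $k$-element subset of $\mathcal T(\gamma,x)$. The constants $C_1,C_2$ below do not depend on $\eta$ or $L'$.

The image has at most $n+C_1k$ edges. It also has at most $C_1k$ breaks. Indeed, breaks have disjoint open height intervals of length $h(u)$, and a break away from the modified heights was already a break of $\gamma$.

To recover $\gamma$ from the image, specify which $k$ breaks were produced by the surgeries, and the former configuration in the ball around each. These data also determine the subset of $\mathcal T(\gamma,x)$. So each image has at most $2^{C_1k}C^k$ preimages. For $L'\ge\max\{L,2D'\}$, small $\eta$ and large $n$, we obtain
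$$\Big(\frac{\delta}{2\eta}\Big)^k\mathsf m_{L'}(\mathcal B_n)\le\binom{\lceil\delta n\rceil}{k}\mathsf m_{L'}(\mathcal B_n)\le C_2^k\sum_{j\le2n}\mathsf m_{L'}(\mathcal A_j).$$
Choose $\eta$ with $\delta/(2\eta)\ge eC_2$. Then use (a) to choose $L'$ so that the last sum is at most $Ce^{\eta n/2}$. This gives $\mathsf m_{L'}(\mathcal B_n)\le Ce^{-\eta n/2}$. The families excluded in Step 1 still have exponentially small mass, since $\mathsf m_{L'}\le\mathsf m_L$. ∎

## 4. An exact renewal equation

Let $(\gamma,x)$ have $m-1$ breaks. Deleting them leaves vertex sets $V_1,\dots,V_m$, in increasing order of height. Write $V_{[i,j)}=V_i\cup\dots\cup V_{j-1}$, and set
$$\delta_{jj}=r(V_j),\qquad \delta_{ij}=r(V_j|V_{[i,j)})-r(V_j|V_{[i+1,j)})\quad(i<j).$$
By Lemma 6, $\delta_{ij}\ge0$ and $\delta_{j-1,j}>0$. Telescoping gives
$$r(V(\gamma))=\prod_jr(V_j|V_{[1,j)})=\sum_{(i_j):\ 1\le i_j\le j}\ \prod_{j=1}^m\delta_{i_jj}.\tag{4}$$
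Say that $j$ *covers* the break between $V_{k-1}$ and $V_k$ if $i_j<k\le j$. Let $\kappa(\gamma,x)$ be the part of the sum (4) in which every break is covered, and put
$$W^*(\gamma,x)=q\,w(\gamma)\,\kappa(\gamma,x).$$
Then $0<W^*\le W$.

Since $\delta_{ij}$ depends only on $V_i,\dots,V_j$, sorting (4) by the set $\mathcal U$ of uncovered breaks gives
$$W(\gamma)=\sum_{\mathcal U}(w_u/q)^{|\mathcal U|}\prod_{\text{blocks}}W^*(\text{block}).\tag{5}$$
Here the blocks are the marked animals obtained by cutting at $\mathcal U$.

**Lemma 10.** *For each $\eta>0$, if $(\gamma,x)\in\mathcal A_n$ has at least $\eta n$ breaks, then $W^*(\gamma,x)\le Ce^{-cn}W(\gamma)$. With $h$ and $u$ fixed, the constants are locally uniform in $(\beta,q)$.*

*Proof.* Normalising (4) makes the $i_j$ independent random variables, and $W^*/W$ is the probability that all breaks are covered. Put $\ell_j=j-i_j$. Heights in $V_i$ and $V_j$ differ by at least $|j-i|h(u)$. So Lemma 6 gives, for $1\le l\le j$,
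$$\mathbb P(\ell_j<l)=\frac{r(V_j|V_{[j-l+1,j)})}{r(V_j|V_{[1,j)})}\ge\exp(-C|V_j|e^{-c_1l}).\tag{6}$$
The break before $V_k$ is thus uncovered with probability at least $\exp(-C\sum_{j\ge k}|V_j|e^{-c_1(j-k+1)})$. Since $\sum_j|V_j|\le n+1$, Jensen's inequality bounds the expected number of uncovered breaks from below by
$$(m-1)e^{-C(n+1)/(m-1)}\ge2\nu n,$$
where $\nu>0$ depends on $\eta$.

Fix $l_0$. Let $Y_1$ count the breaks not covered by any $j$ with $\ell_j\le l_0$, and let $Y_2=\sum_j\ell_j\mathbf 1_{\ell_j>l_0}$. If all breaks are covered, then $Y_1\le Y_2$.

We have $\mathbb EY_1\ge2\nu n$, and changing one $\ell_j$ changes $Y_1$ by at most $l_0$. McDiarmid's inequality gives
$$\mathbb P(Y_1\le\nu n)\le\exp\big(-2\nu^2n^2/((n+1)l_0^2)\big).$$
By (6), $\mathbb P(\ell_j\ge l)\le C|V_j|e^{-c_1l}$. Hence $\mathbb Ee^{c_1Y_2/2}\le\exp(C(n+1)e^{-c_1l_0/2})$. For large $l_0$, this makes $\mathbb P(Y_2\ge\nu n)$ exponentially small. ∎

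Take $\eta$ from Proposition 9(b), and then use Proposition 9(a) with $\varepsilon$ smaller than the rate in Lemma 10. For some $L\geq1$ we obtain
$$\sum_{(\gamma,x)\in\mathcal A_n}W^*(\gamma,x)\,e^{h(x)}\,\Gamma_L(\gamma)\le Ce^{-cn}.\tag{7}$$

A superscript $t$ will denote tilting, as in $G^t(x)=G(x)e^{t\cdot x}$.

**Proposition 11.** *For every $t\in\mathbf K\setminus\{0\}$ there are $E,A,Q:\mathbb Z^d\to[0,\infty)$, with $A\not\equiv0$, such that*
$$G=E+A*\sum_{m\ge0}Q^{*m}.\tag{8}$$
*They have the following properties.*

1. *$Q(x)=0$ if $h(x)\le0$, and $Q(x)>0$ if $h(x)$ is large enough.*
2. *$E^t,A^t,Q^t$ are summable. They have a finite $p$-th moment if $J^t$ does, and an exponential moment if $t\in\operatorname{int}\mathbf D$.*
3. *$\hat Q\le1$ on $\mathbf K$, and $\hat Q(t)=1$ if and only if $\hat G(t)=\infty$.*

*Proof.* Let $E(x)$, $E_{\rm in}(x)$, $E_{\rm fin}(x)$ and $E_{\rm br}(x)$ be the sums of $W^*(\gamma,x)$ over all, initial, final and bridge animals marked at $x$, respectively. Put
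$$A(x)=\frac{w_u}q\,(E_{\rm in}*E_{\rm fin})(x-u),\qquad Q(x)=\frac{w_u}q\,E_{\rm br}(x-u).$$
Then (8) follows from (5) and (B).

For 1, bridges have $h(x)\ge0$. Conversely, take $k$ with $kh(u)\ge|t|R_0$, and suppose $h(x)\ge2kh(u)$. Take $k$ steps $u$, follow the segment to $x-ku$ within distance $R_0$, and take $k$ more steps $u$. This is a bridge, and $W^*>0$.

For 2, apply (7) with $g=1$, $g(y)=\max\{1,|y|^p\}$, or $g(y)=e^{a|y|}$ with $a$ small. In the second case $|x|^p\le(nL)^p\Gamma_L$. In the third, $e^{a'|x|}\le e^{a'Ln}\Gamma_L$ for $0<a'\le a$, and we take $a'$ small.

For 3, let $t'\in\mathbf K$. By (1) and (8), $\hat Q(\lambda t')<1$ for $0<\lambda<1$. Fatou's lemma gives $\hat Q(t')\le1$. The equivalence follows from 2 and (8). ∎

## 5. Proof of Theorem 2

Note that $p>(d-1)/2$ and $\xi(x_n)-t\cdot x_n=O(1)$.

If $\hat G(t)<\infty$, then $\hat Q(t)<1$. By (8), $G^t$ has a finite $p$-th moment. So $G^t(x)=O(|x|^{-p})$ and $\Psi=0$.

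Assume now that $\hat G(t)=\infty$. Then $Q^t$ is the step law of a random walk $(S_m)$ with $p$ moments. By Proposition 11, the walk is strongly aperiodic, its mean $\mu$ is nonzero, and its covariance $\Sigma$ is positive definite.

**Part (a).** Differentiate $\hat G=\hat E+\hat A/(1-\hat Q)$ at $\lambda t$. As $\lambda\uparrow1$, the functions $\hat E,\hat A,\hat Q$ and their gradients have finite limits, by dominated convergence. The term $\hat A\nabla\hat Q/(1-\hat Q)^2$ dominates, so $s_t=\mu/|\mu|$.

For $t'\in\mathbf K\setminus\{t\}$, the strict Jensen inequality gives
$$1\ge\hat Q(t')=\mathbb Ee^{(t'-t)\cdot S_1}>e^{(t'-t)\cdot\mu}.$$
Since $\xi$ is the support function of $\mathbf K$, the vector $t$ is the unique dual of $\mu$.

**Part (b).** We first record the standard bound
$$\mathbb P(S_m=y)\le Cm^{-d/2}\big(1+|y-m\mu|/\sqrt m\big)^{-p}.\tag{9}$$
To see it, put $\varphi(\theta)=\mathbb Ee^{i\theta\cdot(S_1-\mu)}$. On $[-\pi,\pi]^d$ we have $|\varphi|\le e^{-c|\theta|^2}$ and $|\nabla\varphi|\le C|\theta|$, and the derivatives up to order $p$ are bounded. Hence $|\partial_k^j(\varphi^m)|\le Cm^{j/2}e^{-cm|\theta|^2}$ for $j\le p$. Fourier inversion with $j=0$ and $j=p$ gives (9).

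Let $U(y)=\sum_m\mathbb P(S_m=y)$, and let $N=|y|$ be large. Fix a small $\varepsilon$. The terms with $|y-m\mu|\ge\varepsilon(N+m)$ contribute at most
$$C_\varepsilon\sum_{m\ge1}m^{(p-d)/2}(N+m)^{-p}=O\big(N^{-p}\log N+N^{1-(p+d)/2}\big)=o(N^{-(d-1)/2}).$$
The other terms have $m\asymp N$ and are at most
$$CN^{-d/2}\big(1+\big|N-m|\mu|\big|/\sqrt N\big)^{-2}.\tag{10}$$
Thus $U(y)\le C(1+|y|)^{-(d-1)/2}$ for all $y$.

Let $y=ns+O(1)$. If $s\ne s_t$, there are no terms of the second kind for small $\varepsilon$ and large $n$. So $n^{(d-1)/2}U(y)\to0$. If $s=s_t$, the local central limit theorem and a Riemann sum dominated by (10) give
$$n^{(d-1)/2}U(y)\to\Big(\frac{|\mu|}{2\pi}\Big)^{(d-1)/2}\big(\det\Sigma\ \ \mu\cdot\Sigma^{-1}\mu\big)^{-1/2}>0.$$

Now $G^t(x)=E^t(x)+\sum_zA^t(z)U(x-z)$. The first term, and the sum over $|z|>|x|/2$, are $O(|x|^{-p})$. Dominated convergence in the rest shows that $n^{(d-1)/2}G^t(x_n)$ tends to $\hat A(t)$ times the limit for $U$.

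Finally, if $s=s_t$, uniqueness of the dual vector makes $\xi$ differentiable at $s$, with gradient $t$. Then $\xi(x_n)-t\cdot x_n\to0$. ∎

## 6. Analytic dependence on the parameters

Write $\tau=(\beta,q)$, and fix a real subcritical $\tau_0=(\beta_0,q_0)$.

**Lemma 12.** *For each small $\delta>0$ there is a complex neighbourhood of $\tau_0$ on which every $r_\tau(S)$ extends holomorphically, with $|r_\tau(S)|\le e^{\delta|S|}r_{\tau_0}(S)$.*

*Proof.* Put $R(\Lambda)=Z_\tau(\Lambda)/Z_{\tau_0}(\Lambda)$, so that $R(\emptyset)=1$. We show by induction on $|\Lambda|$ that, for $|\tau-\tau_0|\le\varepsilon$,
$$R(\Lambda)\ne0\quad\text{and}\quad|R(\Lambda\setminus x)/R(\Lambda)-1|\le\delta\quad\text{for all }x\in\Lambda.\tag{11}$$
The lemma then follows by telescoping and the Vitali–Montel theorem, because $Z_\tau(\Lambda\setminus S)/Z_\tau(\Lambda)$ converges for real $\tau$ with $q\ge1$.

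Let $S$ be the part of $\Lambda$ within distance $N$ of $x$, and let $\sigma$ be the number of lattice points in that ball. Sample $\omega\sim\phi_\Lambda$ and $\omega'\sim\phi_{\Lambda\setminus x}$ at $\tau_0$. Put $\mathcal C=\mathcal C_S(\omega)$. Summing the partition function over the values of $\mathcal C$ gives
$$\frac{R(\Lambda)}{R(\Lambda\setminus S)}=\mathbb E[\chi Y],\qquad \chi=\Big(\frac q{q_0}\Big)^{k(\mathcal C)}\prod_{e\in\mathcal C}\frac{w_e(\beta)}{w_e(\beta_0)},\qquad Y=\frac{R(\Lambda\setminus V(\mathcal C))}{R(\Lambda\setminus S)}.$$
Likewise $R(\Lambda\setminus x)/R(\Lambda\setminus S)=\mathbb E[\chi'Y']$, where the primed quantities are defined from $\Lambda\setminus x$, $S\setminus x$ and $\omega'$.

Since $|V(\mathcal C)\setminus S|\le|\mathcal C|$, the induction hypothesis gives $|Y-1|\le\delta|\mathcal C|e^{\delta|\mathcal C|}$. Lemma 5 and Jensen's inequality give $\mathbb Ee^{c_0|\mathcal C|/\sigma}\le a_0$. So, for $\delta\le c_0/(4\sigma)$,
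$$\|Y-1\|_{L^2}+\|Y'-1\|_{L^2}\le C\sigma\delta,$$
with $C$ independent of $N$, $\delta$ and $\Lambda$.

Couple $\omega'\le\omega$ by revealing the cluster $\mathcal C_x(\omega)$ one edge at a time. Once it is revealed, the edges leaving it are closed in both configurations. The conditional laws outside it then coincide, and we take the configurations equal there.

If $V(\mathcal C_x(\omega))\subset S$, then $Y=Y'$. This inclusion fails with probability at most $Ce^{-cN}$, by Lemma 5. Cauchy–Schwarz gives $\mathbb E|Y-Y'|\le C\sigma e^{-cN/2}\delta$.

Now choose the constants in this order.

- Take $N$ so that $C\sigma e^{-cN/2}\le1/8$.
- Take any $\delta\le c_0/(4\sigma)$ with $\delta\le1$ and $C\sigma\delta\le1/4$.
- Take $\varepsilon$ so that $\mathbb E|(\chi-1)Y|$ and $\mathbb E|(\chi'-1)Y'|$ are at most $\delta/8$. This is possible uniformly in $\Lambda$ and $x$, because $|\chi-1|\le e^{C\varepsilon(|\mathcal C|+\sigma)}-1$ and $|Y|\le e^{\delta|\mathcal C|}$.

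Then $|\mathbb E[\chi Y]|\ge1/2$ and $|\mathbb E[\chi Y]-\mathbb E[\chi'Y']|\le3\delta/8$. This proves (11). ∎

Let $t_0\in\partial\mathbf K_{\tau_0}\cap\operatorname{int}\mathbf D$, and define heights and breaks using $t_0$. The identity (8) is algebraic. It therefore holds for all nearby real $\tau$ with $q\geq 1$, with functions $E_\tau,A_\tau,Q_\tau$. Property 1 of Proposition 11 persists as well.

**Lemma 13.** *For such $\tau$ near $\tau_0$, and $\operatorname{Re}z$ near $t_0$, the series $\hat E_\tau(z),\hat A_\tau(z),\hat Q_\tau(z)$ converge absolutely. They extend to bounded holomorphic functions of $(\tau,z)$, for complex $\tau$ near $\tau_0$ and $\operatorname{Re}z$ near $t_0$.*

*Proof.* Let $F_n(\tau,z)$ be the sum of $W^*_\tau(\gamma,x)e^{z\cdot x}$ over $\mathcal A_n$, or over its initial, final or bridge members. Use $g(y)=e^{a|y|}$ with $a$ small.

By inclusion–exclusion in (4), $\kappa=\sum_{\mathcal U}(-1)^{|\mathcal U|}\prod_{\text{blocks}}r(V(\text{block}))$. So Lemma 12 extends $W^*_\tau$ holomorphically, with $|W^*_\tau|\le C^{n+1}w_{\beta_0}(\gamma)$. By Lemma 4, $F_n$ is holomorphic and
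$$|F_n(\tau,z)|\le C^{n+1}\quad\text{for complex }\tau\text{ near }\tau_0.\tag{12}$$

For real $\tau$ close enough to $\tau_0$, Lemma 12 gives $W_\tau\le e^{2\delta(n+1)}W_{\tau_0}$, with $\delta$ as small as we like. Combine this with Proposition 9 at $\tau_0$ and the uniformity in Lemma 10. We find that (7) holds uniformly in such $\tau$. As in Proposition 11, for $\operatorname{Re}z$ close to $t_0$,
$$|F_n(\tau,z)|\le F_n(\tau,\operatorname{Re}z)\le Ce^{-cn}\quad\text{for real }\tau\text{ near }\tau_0,\ q\ge1.\tag{13}$$

Apply the two-constants theorem first in $\beta$ and then in $q$. In each variable use a small disc, slit along a real segment that starts at its centre and points right. The harmonic measure of the slit tends to $1$ at the centre. So (12) and (13) give $|F_n|\le Ce^{-cn/2}$ on a smaller complex neighbourhood, independent of $n$. Summing over $n$ proves the lemma. ∎

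## 7. Proof of Theorem 1

Let $(\tau_0,s_0)$ be regular, with dual vector $t_0\in\operatorname{int}\mathbf D$. It suffices to work near this triple.

**Geometry.** Since $Q$ is supported in $\{h>0\}$ and is positive on a half-space, $\nabla\hat Q\ne0$ and $\operatorname{Hess}\hat Q>0$ near $t_0$. By (1), (8) and Lemma 13, $\mathbf K_\tau$ coincides with $\{\hat Q_\tau\le1\}$ near $t_0$. So its boundary is analytic and positively curved there, and the outer normal at $(\tau_0,t_0)$ is $s_0$.

The equations
$$\hat Q_\tau(t)=1,\qquad \nabla\hat Q_\tau(t)=\lambda s$$
have an invertible Jacobian in $(t,\lambda)$, because the Hessian is positive definite. They define an analytic function $t=t(\tau,s)\in\operatorname{int}\mathbf D$ near $(\tau_0,s_0)$. This vector is dual to $s$, and it is the only one by local strict convexity. Hence $\mathcal R$ is open, and $\xi_\tau(s)=t(\tau,s)\cdot s$ is analytic.

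**Expansion.** Relabel and reflect the coordinates so that the first coordinate of $s_0$ is positive, and write $z=(z_1,z_\perp)$. Let $s=x/|x|$ and $t=t(\tau,s)$. Since $\partial_1\hat Q(t)>0$, the equation $\hat Q=1$ is solved near $t$ by an analytic function $z_1=\zeta(z_\perp)$. At $t_\perp$ we have $\nabla\zeta=-s_\perp/s_1$ and $\operatorname{Hess}\zeta<0$.

For small $\varepsilon$, $(G-E)(x)$ is the average of
$$\frac{\hat A(z)\,e^{-z\cdot x}}{1-\hat Q(z)}$$
over the torus $\operatorname{Re}z=t-\varepsilon\mathbf e_1$. Fix $z_\perp=t_\perp+i\theta$, with $\theta\in[-\pi,\pi]^{d-1}$, and move the $z_1$-contour to the right. Positivity of $Q$ on a half-space gives $|\hat Q(t+i\vartheta)|<1$ for $\vartheta\notin2\pi\mathbb Z^d$. We can therefore choose $\varepsilon$, then $\delta$, then $\varepsilon'$, uniformly near $(\tau_0,s_0)$, with the following properties.

- If $|\theta|\le\delta$, then $1-\hat Q$ has exactly one zero modulo $2\pi i$ in $|\operatorname{Re}z_1-t_1|\le\varepsilon$. It is the simple zero $\zeta(z_\perp)$, and it lies within $\varepsilon/2$ of $t_1$. This follows from the case $\theta=0$ by Rouché's theorem.
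- If $|\theta|\ge\delta$, then $|\hat Q|\le1-c$ for $t_1-\varepsilon\le\operatorname{Re}z_1\le t_1+\varepsilon'$. This follows by compactness.

Move the contour to $t_1+\varepsilon$ in the first case and to $t_1+\varepsilon'$ in the second. By Lemma 13, $E(x)e^{t\cdot x}$ is exponentially small. The residue theorem gives
$$G(x)e^{\xi(x)}=\frac1{(2\pi)^{d-1}}\int_{|\theta|\le\delta}\frac{\hat A}{\partial_1\hat Q}\big(\zeta(t_\perp+i\theta),t_\perp+i\theta\big)\,e^{-|x|\Phi(\theta)}\,d\theta+O(e^{-c|x|}),$$
where
$$\Phi(\theta)=s_1\big(\zeta(t_\perp+i\theta)-t_1\big)+i\theta\cdot s_\perp=\tfrac12\,\theta\cdot\mathsf H\theta+O(|\theta|^3),\qquad \mathsf H=-s_1\operatorname{Hess}\zeta(t_\perp)>0.$$
We may take $\delta$ so small that $\operatorname{Re}\Phi\ge c|\theta|^2$ on the domain of integration.

Laplace's method now gives a uniform expansion to every order: substitute $\theta=v/\sqrt{|x|}$ and Taylor expand. Relative to the leading factor $|x|^{-(d-1)/2}$, odd powers of $|x|^{-1/2}$ multiply odd polynomials in $v$, so they integrate to zero.

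Each coefficient is $(\det\mathsf H)^{-1/2}$ times a polynomial in the entries of $\mathsf H^{-1}$ and in derivatives at $0$ of the amplitude and of $\Phi$. It is therefore analytic in $(\tau,s)$. The first is
$$\Psi_0=\frac{\hat A(t)}{(2\pi)^{(d-1)/2}\,\partial_1\hat Q(t)\,\sqrt{\det\mathsf H}}>0.$$
The coefficients are determined by $G$ in rational directions, which are dense. So their local definitions agree on overlaps. ∎

## 8. Proof of Theorem 3

Fix $q$. The function $G_\beta(x)$ is a supremum of continuous nondecreasing functions of $\beta$, so it is left-continuous. Hence $\mathbf K_\beta=\bigcap_{\beta'<\beta}\mathbf K_{\beta'}$. By compactness, $\xi_\beta(s)$ is left-continuous too.

**Lemma 14.** *Let $t\in\mathbf D\setminus\{0\}$ and $\beta(t)=\sup\{\beta<\beta_c:t\in\mathbf K_\beta\}$. Then $\beta(t)>0$. If $\beta(t)<\beta_c$, then at $\beta=\beta(t)$ we have $t\in\mathbf K$ and $\hat G(t)=\infty$.*

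For $q=2$, compare [AK1].

*Proof.* Summing over paths shows that $\hat G(t)<\infty$ when $\hat w(t)<1$. So $\beta(t)>0$. Left-continuity gives $t\in\mathbf K_{\beta(t)}$.

Suppose that $\hat G(t)<\infty$ at $\beta(t)$, so that $\hat Q(t)<1$. Insert the multiplicative factor $e^{\varepsilon|\gamma|}$ in (5). By (7), for small $\varepsilon$ the modified $\hat E(t)$ and $\hat A(t)$ are finite, and the modified $\hat Q(t)$ is less than $1$. Therefore
$$\sum_{(\gamma,x)}W(\gamma)e^{t\cdot x+\varepsilon|\gamma|}<\infty.$$
By (P1), $r$ is nonincreasing in $\beta$. So $W_{\beta'}(\gamma)\le e^{\varepsilon|\gamma|}W(\gamma)$ for $\beta'$ slightly above $\beta(t)$. Then $\hat G_{\beta'}(t)<\infty$, which by (1) contradicts the definition of $\beta(t)$. ∎

In both parts of the theorem, $\mathbf D=\{t:t\cdot y\le\rho(y)\ \forall y\}$, and the moment condition of Theorem 2 holds on all of $\mathbf D$. In part (b) this uses $p\le d$.

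**Part (a).** Averaging over reflections gives $|y_1|\rho(\mathbf e_1)\le\rho(y)$ and $|y_1|\xi(\mathbf e_1)\le\xi(y)$. So $t=\rho(\mathbf e_1)\mathbf e_1$ lies in $\mathbf D$, the vector $\xi(\mathbf e_1)\mathbf e_1$ is dual to $\mathbf e_1$, and $\beta(t)=\beta_{\rm sat}(\mathbf e_1)$.

Above $\beta(t)$ this dual vector lies in $\operatorname{int}\mathbf D$, and Theorem 1 applies. At $\beta(t)$, Lemma 14 gives $\hat G(t)=\infty$, and $s_t=\mathbf e_1$ by symmetry. Theorem 2 then gives OZ decay.

**Part (b).** Here $\rho=M|\cdot|_1$ and $\mathbf D=[-M,M]^d$. Put $\beta^*=(2\sum_{y\ne0}|y|_1^{-\alpha})^{-1}$. Comparison with a branching process gives $\beta_c\ge1/\|J\|_1\ge2\beta^*$. At $\beta^*$, (P3) gives
$$G(\pm\mathbf e_i)\ge\frac{e^{\beta^*}-1}{e^{\beta^*}-1+q}>e^{-M}$$
once $M$ is large. Thus $\mathbf K_{\beta^*}\subset(-M,M)^d$, and all directions are regular at $\beta^*$.

For $0<a\le M/2$, put $t_a=M\mathbf e_1+a\mathbf e_2$ and $\beta_a=\beta(t_a)$. By symmetry and convexity of $\mathbf K$,
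$$0<\beta_{M/2}\le\beta_a\le\beta^*.$$
Work at $\beta=\beta_a$. Since $\xi(\mathbf e_1)\le M$, the vector $t_a$ is dual to $\mathbf e_1$. By Lemma 14 and Theorem 2(a), it is also the unique dual of $s_{t_a}$.

By symmetry, $s_{t_a}$ lies in the span of $\mathbf e_1$ and $\mathbf e_2$. Reflecting $t_a$ in either of these coordinates gives a different point of $\mathbf K$. By uniqueness of the dual, both coordinates of $s_{t_a}$ are positive. Write $v_\sigma=\mathbf e_1+\sigma\mathbf e_2$, so that $s_{t_a}$ is a positive multiple of $v_{\sigma_a}$ for some $\sigma_a>0$.

The vector $t_a$ is dual to every positive combination of $\mathbf e_1$ and $s_{t_a}$. Hence
$$\xi_{\beta_a}(v_\sigma)=M+a\sigma<M+M\sigma=\rho(v_\sigma)\qquad(0<\sigma<\sigma_a).\tag{14}$$
By left-continuity, $\beta_a>\beta_{\rm sat}(v_\sigma)$. But $v_\sigma$ is not parallel to $s_{t_a}$, so Theorem 2 gives $\Psi=0$. Thus OZ decay fails at a point of $(\beta_{\rm sat}(v_\sigma),\beta_c)$.

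It remains to disprove analyticity. By (14), the numbers $\beta_a$ are distinct. There are uncountably many, so we can choose $\sigma>0$ with $3\sigma<\sigma_a$ for infinitely many $a$, including $a=M/2$. The function
$$\Upsilon(\beta)=\xi_\beta(v_\sigma)-2\xi_\beta(v_{2\sigma})+\xi_\beta(v_{3\sigma})$$
then has infinitely many zeros in $[\beta_{M/2},\beta^*]$. This compact interval lies in $(\beta_{\rm sat}(v_{j\sigma}),\beta_c)$ for $j=1,2,3$.

On the other hand, $\Upsilon(\beta^*)\neq0$. Otherwise the dual of $v_{2\sigma}$ would be dual to both $v_\sigma$ and $v_{3\sigma}$, whereas $\partial\mathbf K_{\beta^*}$ is smooth by Theorem 1. So $\Upsilon$ is not analytic on a neighbourhood of this interval. For at least one $j$, the function $\xi_\beta(v_{j\sigma})$ is therefore not analytic on $(\beta_{\rm sat}(v_{j\sigma}),\beta_c)$. ∎
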